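# Simple reduced enveloping algebras and the triangular Hopf algebras of Frobenius Lie algebras

Claude

*Autonomous unpublished manuscript*

## Introduction

The purpose of this paper is to decide when the triangular Hopf algebras that Skryabin [17] attached to restricted Lie algebras exist, and whether they depend on the $p$-character. Let $\mathfrak g$ be a finite dimensional $p$-Lie algebra over a field of characteristic $p>0$. Each $\xi\in\mathfrak g^*$ determines a reduced enveloping algebra $U_\xi(\mathfrak g)$ and an alternating form $\beta_\xi(x,y)=\xi([x,y])$. One calls $\mathfrak g$ *Frobenius* if some $\beta_\xi$ is nondegenerate. The main result of [17], Theorem 6.3, makes $E_\xi=\operatorname{End}_{\mathfrak g}U_\xi(\mathfrak g)$ a Hopf algebra with a triangular structure of maximal rank, under the hypothesis that $U_\xi(\mathfrak g)$ is central simple. Conjecture 6.6 of that paper has two parts:

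**(A)** $U_\xi(\mathfrak g)$ is central simple if and only if $\beta_\xi$ is nondegenerate.

**(B)** For a given $\mathfrak g$, all the Hopf algebras $E_\xi$ are isomorphic.

We prove (A) for every $\mathfrak g$ in every characteristic other than 3 (Theorem 6.2). In characteristic 3 we prove the "only if" half in general. For the "if" half we then need a hypothesis on the simple sections of $\mathfrak g$, which we have not been able to remove. We show that (B) is false in every characteristic: a single solvable $\mathfrak g$ of dimension $2p+8$ gives infinitely many nonisomorphic $E_\xi$ (Theorem 7.2). We also prove, for all $p$, the conjecture of Premet and Skryabin [14] that some $U_\xi(\mathfrak g)$ is semisimple if and only if some coadjoint stabilizer is a torus (Theorem 2.3). In particular, $\mathfrak g$ is Frobenius as soon as one $U_\xi(\mathfrak g)$ is central simple. This answers the question raised in the introduction of [17].

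Skryabin [18] established (A) for solvable $\mathfrak g$ when $p>2$, and for Frobenius $\mathfrak g$ whose inner derivations lie in the Lie algebra of the automorphism group. Shi's recent description of irreducible modules [16] yields (A) when $p>\dim\mathfrak g$. An earlier large characteristic result, on the maximal dimension of irreducible modules, is due to Martin, Stewart and Topley [11]. In the conjecture on semisimplicity, the sufficiency of a toral stabilizer was proved in [14]. The necessity was known in special cases, among them solvable algebras with $p>2$ (see [3, Problem 5]) and the restricted Melikian algebra [10]. Infinite families of triangular Hopf algebras in characteristic 0 were constructed by Etingof and Gelaki [7].

Section 1 recalls the deformation method of [14]. In section 2 we locate, up to their behaviour at infinity, the $\xi$ for which $U_\xi(\mathfrak g)$ is not free under a given $[p]$-nilpotent element. Section 3 produces such elements from the poles of the principal element of a Frobenius Lie algebra, and deduces the "only if" half of (A) for odd $p$. Section 4 treats $p=2$ by means of maximal orders. For $p>3$ we show in section 5 that simple Lie algebras cannot obstruct the reduction along abelian and Heisenberg ideals, which is carried out in section 6. This is our only use of the classification of simple Lie algebras; it is comparable to the use of finite simple groups by Howlett and Isaacs [9] for groups of central type. The two reduction steps themselves are known, see [21], [20] and [16]. Section 7 is devoted to (B).

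## 1. A determinant

Unless stated otherwise, the ground field $k$ is algebraically closed, and Lie algebras are finite dimensional. Put $N=\dim\mathfrak g$ and let $\mathfrak g_\xi$ be the radical of $\beta_\xi$. We regard $S(\mathfrak g)$ as the algebra of polynomial functions on $\mathfrak g^*$. Let $P\in S(\mathfrak g)$ be the Pfaffian of $\beta_\xi$ in a fixed basis, with $P=0$ for odd $N$.

The central elements $z_y=y^p-y^{[p]}$ generate a subalgebra $Z_0$ of $U(\mathfrak g)$. We identify it with the algebra of $p$th powers in $S(\mathfrak g)$ by $z_y\mapsto y^p$. Then $U(\mathfrak g)$ is a free $Z_0$-module of rank $p^N$, with fibre $U_\xi(\mathfrak g)$ at $\xi$.

Following [14], let $U_{\xi,\lambda}$ be the algebra generated by $\mathfrak g$ with the relations
$$xy-yx=\lambda[x,y],\qquad x^p-\lambda^{p-1}x^{[p]}=\xi(x)^p .$$
It has a PBW basis in which the structure constants are polynomial in $(\xi,\lambda)$. The adjoint action makes it a $U_0(\mathfrak g)$-module algebra. One has $U_{\xi,1}=U_\xi(\mathfrak g)$, while $S_\xi=U_{\xi,0}$ is a truncated polynomial algebra. For $c\ne0$ the map $x\mapsto cx$ gives an isomorphism $U_{c\xi,c\lambda}\cong U_{\xi,\lambda}$.

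Denote by $\Theta(\xi,\lambda)$ the determinant, in PBW bases, of the map
$$\pi:U_{\xi,\lambda}\otimes U_0(\mathfrak g)\to\operatorname{End}U_{\xi,\lambda},\qquad \pi(a\otimes u)(b)=a\,(ub).$$
Rescaling shows that this polynomial is homogeneous. Put $\Theta(\xi)=\Theta(\xi,1)$, so that $\Theta\in Z_0$. By [17, Prop. 6.1], over any field,
$$U_\xi(\mathfrak g)\ \text{is central simple}\iff\Theta(\xi)\ne0. \tag{1.1}$$

**Lemma 1.1.** (i) *$\Theta(\xi,0)\neq0$ if and only if $P(\xi)\ne0$. In this case $S_\xi$ has no nonzero proper $\mathfrak g$-stable ideals.*

(ii) *If $\mathfrak g$ is Frobenius, then $\Theta\ne0$. If moreover every zero of $\Theta$ is a zero of $P$, then $\Theta$ and $P$ have the same zeros.*

*Proof.* If $P(\xi)\ne0$, then $S_\xi\otimes\mathfrak g\to\operatorname{Der}S_\xi$ is onto by Nakayama's lemma. Multiplications and derivations generate $\operatorname{End}S_\xi$. Hence $\pi$ is bijective, and the statement about ideals follows. Conversely, let $\pi$ be bijective and let $\varepsilon:S_\xi\to k$ be evaluation at $\xi$. The map $U_0(\mathfrak g)\to S_\xi^*$, $u\mapsto\varepsilon\circ u$, is onto, hence injective. It annihilates $\mathfrak g_\xi$, so $\mathfrak g_\xi=0$.

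In (ii), the polynomial $\Theta(\xi,0)$ is nonzero and is therefore the leading form of $\Theta$. Under the additional hypothesis $\Theta$ divides a power of $P$. It is then homogeneous and equals its leading form. □

## 2. Freeness under a nilpotent element

Fix $0\ne x\in\mathfrak g$ with $x^{[p]}=0$, and put $D=\operatorname{ad}x$. In this section *free* means free over the Hopf algebra $\Lambda=k[D]/(D^p)$. Free modules are injective, and the tensor product of a free module with any module is free. If two terms of a short exact sequence are free, so is the third. A $\Lambda$-module algebra $B$ is free if and only if $1\in D^{p-1}B$: if $1=D^{p-1}a$ and $Db=0$, then $b=D^{p-1}(ab)$.

As in the theory of support varieties [8], consider the closed set
$$\Sigma_x=\{\xi\in\mathfrak g^*\mid U_\xi(\mathfrak g)\ \text{is not free}\}.$$
Suppose that $U_\xi(\mathfrak g)$ is semisimple. Each of its modules $M$ is then projective, hence free over the subalgebra $k[x]/(x-\xi(x))^p$. So $\operatorname{End}M$ is free under $D$. Thus
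$$U_\xi(\mathfrak g)\ \text{is not semisimple for }\xi\in\Sigma_x. \tag{2.1}$$

The next lemma is an analogue for $\Lambda$ of results of Almkvist and Fossum [1] on cyclic groups.

**Lemma 2.1.** *Let $V$ be a cyclic $\Lambda$-module with generator $y$. Put $B(V)=k[y^p]\otimes\bigoplus_{j<p}S^j(V)\subset S(V)$. Then each homogeneous component of $S(V)/B(V)$ is free.*

*Proof.* Let $V_m$ be the cyclic module of dimension $m\le p$, and let $Q_m^j$ be the component of degree $j$ in $S(V_m)/(y^p)$. For $m\ge2$, multiplication by the invariant $D^{m-1}y$ gives exact sequences
$$0\to Q_m^{j-1}\to Q_m^j\to Q_{m-1}^j\to0 .$$
For $0<j<p$ the module $Q_p^j=S^j(V_p)$ is a direct summand of $V_p^{\otimes j}$, so it is free. By descending induction on $m$, the module $Q_m^j$ is free for $p-m<j<p$. In particular $Q_m^{p-1}$ is free for $m\ge2$. Since $Q_1^j=0$ for $j\ge p$, induction on $m$ and $j$ now shows that $Q_m^j$ is free for all $j\ge p$. The powers of $y^p$ define a filtration on $S(V_m)/B(V_m)$ whose factors are copies of $\bigoplus_{j\ge p}Q_m^j$. □

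For a closed set $\Sigma\subset\mathfrak g^*$, let $\Sigma^\infty$ be the common zero set of the leading forms of all polynomials vanishing on $\Sigma$. It has the same dimension as $\Sigma$.

**Proposition 2.2.** *The cone $\Sigma_x^\infty$ is the annihilator $[x,\mathfrak g]^\perp$ of $[x,\mathfrak g]$ in $\mathfrak g^*$.*

*Proof.* The pairs $(\xi,\lambda)$ for which $U_{\xi,\lambda}$ is not free form a closed cone containing $\Sigma_x\times\{1\}$. Hence $S_\xi$ is not free for $\xi\in\Sigma_x^\infty$. On the other hand, suppose that $\xi([x,y])\ne0$, and put $a=y-\xi(y)\in S_\xi$. Modulo the maximal ideal, $D^{p-1}(a^{p-1})$ is congruent to $(p-1)!\,(Da)^{p-1}$. It is therefore an invertible invariant, and $S_\xi$ is free. This proves $\Sigma_x^\infty\subset[x,\mathfrak g]^\perp$. It remains to show that $\dim\Sigma_x\ge r$, where $r=N-\dim[x,\mathfrak g]$.

Write $\mathfrak g$ as a direct sum of cyclic modules $W_1,\dots,W_r$ with generators $y_1,\dots,y_r$, and put $B=\bigotimes B(W_i)\subset S(\mathfrak g)$. By Lemma 2.1 the components of $S(\mathfrak g)/B$ are free. Symmetrization is defined in degrees less than $p$, so there is a $\Lambda$-linear map
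$$B\to U(\mathfrak g),\qquad \bigotimes_i y_i^{pa_i}f_i\mapsto\prod_i z_{y_i}^{a_i}\operatorname{sym}(f_i)\qquad(\deg f_i<p).$$
Its associated graded map is the inclusion $B\subset S(\mathfrak g)$. Hence it is injective with free cokernel, and it splits. Consequently the polynomial ring $k[z_{y_1},\dots,z_{y_r}]$ is a direct summand of the $\Lambda$-module $U(\mathfrak g)$. As $D$ annihilates this summand, it has zero intersection with the ideal $I=Z_0\cap D^{p-1}U(\mathfrak g)$ of $Z_0$. Thus $\dim Z_0/I\ge r$.

Let $\xi\notin\Sigma_x$, and let $\mathfrak p\subset Z_0$ be the corresponding maximal ideal. By Nakayama's lemma and comparison of ranks, $U(\mathfrak g)_{\mathfrak p}$ is free over $(Z_0)_{\mathfrak p}\otimes\Lambda$. Therefore $1\in D^{p-1}U(\mathfrak g)_{\mathfrak p}$, that is, $I\not\subset\mathfrak p$. So all zeros of $I$ lie in $\Sigma_x$. □

We use two results of Premet and Skryabin. The $\xi$ with semisimple $U_\xi(\mathfrak g)$ form an open set [14, Prop. 4.2]. If some $\mathfrak g_\eta$ is a torus, this set is nonempty, and the maximal dimension of irreducible $\mathfrak g$-modules is $p^{(N-i)/2}$, where $i=\min_\xi\dim\mathfrak g_\xi$ [14, Th. 4.4].

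**Theorem 2.3.** *In any characteristic:*

(i) *some $U_\xi(\mathfrak g)$ is semisimple if and only if some $\mathfrak g_\eta$ is a torus;*

(ii) *some $U_\xi(\mathfrak g)$ is simple if and only if $\mathfrak g$ is Frobenius.*

*Proof.* Suppose that some $U_\xi(\mathfrak g)$ is semisimple. Choose a polynomial $f\ne0$ vanishing at all $\xi$ for which it is not. By (2.1) and Proposition 2.2, the leading form of $f$ vanishes on $[x,\mathfrak g]^\perp$ for every $x\ne0$ with $x^{[p]}=0$. Take a point $\eta$ where the leading form is nonzero. Then the $p$-subalgebra $\mathfrak g_\eta$ contains no such $x$, so all its elements are semisimple. If $[a,b]=cb$ in $\mathfrak g_\eta$, then $(\operatorname{ad}b)^2a=0$, whence $[a,b]=0$. Thus $\mathfrak g_\eta$ is a torus, and (i) follows.

If $U_\xi(\mathfrak g)$ is simple, it has an irreducible module of dimension $p^{N/2}$. By (i) and the quoted formula, $\min_\eta\dim\mathfrak g_\eta=0$. The converse is Lemma 1.1(ii). □

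Below, $t$ is an indeterminate and $\exp$ is the exponential series truncated after degree $p-1$.

**Lemma 2.4.** *Suppose that for every $y\in\mathfrak g$ there exists $x(t)\in\mathfrak g[t]$ such that*
$$x(t)\equiv\exp(t\operatorname{ad}y)\,x\pmod{t^p},\qquad x(t)^{[p]}\equiv0\pmod{t^{p+1}}.$$
*Then $\Sigma_x=[x,\mathfrak g]^\perp$.*

*Proof.* We compute in $U(\mathfrak g)[t]/(t^{p+1})$. The map $v\mapsto z_v$ is $p$-semilinear, so $x(t)^p=x^p+t^pz_{[y,x]}$. The element $g=\exp(ty)$ is invertible, and $x(t)=gxg^{-1}+t^pu$ for some $u\in U(\mathfrak g)$. Since $x^p$ is central,
$$x(t)^p=x^p+t^p\sum_{i=0}^{p-1}x^iux^{p-1-i}=x^p+t^pD^{p-1}u .$$
Hence $z_{[y,x]}=D^{p-1}u$, and $U_\xi(\mathfrak g)$ is free whenever $\xi([y,x])\ne0$. Thus $\Sigma_x\subset[x,\mathfrak g]^\perp$. The two sets have the same dimension by Proposition 2.2, so they coincide. □

**Remark.** Some hypothesis is necessary, as an example of Feldvoss shows (see [16, §1.1]). Let $\mathfrak g$ have the basis $a,e,z$ with $[a,e]=e$, $z$ central, $a^{[p]}=a$ and $e^{[p]}=z^{[p]}=z$. The onedimensional module on which $a,e,z$ act as $0,0,1$ has a $p$-character $\xi$ with $\xi(e)=-1$. For $x=e-z$ this $\xi$ lies in $\Sigma_x$ but not in $[x,\mathfrak g]^\perp$.

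## 3. Poles of the principal element

Let $\mathfrak g$ be Frobenius. Then its center is zero. If $P(\xi)\ne0$, there is a unique $h_\xi\in\mathfrak g$ with $\xi\circ\operatorname{ad}h_\xi=\xi$, called the *principal element* (cf. [13]). The element $h_\xi^{[p]}$ satisfies the same equation, so $h_\xi^{[p]}=h_\xi$.

Let $K$ be the field of fractions of $S(\mathfrak g)$, and put $\mathfrak g_K=K\otimes\mathfrak g$. The inclusion $\mathfrak g\to K$ extends to a $K$-linear function $\zeta$ on $\mathfrak g_K$. Its principal element $h\in\mathfrak g_K$ is the rational map $\xi\mapsto h_\xi$. For $y\in\mathfrak g$, write $\nabla_y$ for the derivation of $K$ extending $\operatorname{ad}y$, and also for the diagonal action of $y$ on $\mathfrak g_K$. Since $\zeta$ commutes with $\nabla_y$, the uniqueness of $h$ gives
$$\nabla_yh=0. \tag{3.1}$$

Write $h=H/q$, where $H\in S(\mathfrak g)\otimes\mathfrak g$ and no irreducible factor of $q\in S(\mathfrak g)$ divides $H$. By (3.1), $q\,\nabla_yH=(\nabla_yq)H$, so $q$ divides $\nabla_yq$. As $\nabla_y$ does not raise degrees, there are scalars $\chi(y)$ with
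$$\nabla_yq=\chi(y)q,\qquad\nabla_yH=\chi(y)H. \tag{3.2}$$
Furthermore,
$$\xi\circ\operatorname{ad}H(\xi)=q(\xi)\,\xi,\qquad H^{[p]}=q^{p-1}H. \tag{3.3}$$

**Lemma 3.1.** *If $q(\xi)\ne0$, then $\beta_\xi$ is nondegenerate.*

*Proof.* The map $h$ is regular near $\xi$. Let $y\in\mathfrak g_\xi$. Differentiating the identity $\eta([h(\eta),y])=\eta(y)$ at $\eta=\xi$, we obtain $[h(\xi),y]=y$. On the other hand, $\nabla_y$ sends functions regular at $\xi$ to functions vanishing at $\xi$. So evaluating (3.1) at $\xi$ gives $[y,h(\xi)]=0$. Hence $y=0$. □

**Proposition 3.2.** *If $p>2$, then every zero of $P$ is a zero of $\Theta$.*

*Proof.* By Lemma 3.1 it suffices to show that $\Theta$ vanishes on the hypersurface $q=0$. The points $\xi$ with $H(\xi)\ne0$ are dense in this hypersurface. Take such a point and put $x=H(\xi)$. By (3.3), $x^{[p]}=0$ and $\xi\in[x,\mathfrak g]^\perp$.

Given $y\in\mathfrak g$, put
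$$\xi(t)=\xi\circ\exp(-t\operatorname{ad}y),\qquad x(t)=\exp(t\chi(y))\,H(\xi(t)).$$
Modulo $t^p$ the truncated exponential of a derivation is an automorphism. Therefore (3.2) gives
$$q(\xi(t))\equiv0,\qquad x(t)\equiv\exp(t\operatorname{ad}y)\,x\pmod{t^p}.$$
By (3.3), $x(t)^{[p]}$ is divisible by $q(\xi(t))^{p-1}$, hence by $t^{p(p-1)}$. Since $p(p-1)>p$, Lemma 2.4 applies and shows that $\xi\in\Sigma_x$. Now $\Theta(\xi)=0$ by (2.1) and (1.1). □

## 4. Characteristic two

We keep the notation of section 3. By a theorem of Zassenhaus [22] (see also [12, 5.1.6]), $U(\mathfrak g)$ is a maximal order in its division ring of fractions. We also use two standard facts [2]. Localizations of maximal orders are maximal. A maximal order in $\operatorname{Mat}_n(F)$ over a discrete valuation ring $O$ with field of fractions $F$ is isomorphic to $\operatorname{Mat}_n(O)$.

**Proposition 4.1.** *If $p=2$ and $\mathfrak g$ is Frobenius, then $\Theta$ and $P$ have the same zeros.*

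*Proof.* Put $R=S(\mathfrak g)[P^{-1}]$ and $Z=Z_0[P^{-p}]$, and let $F$ be the field of fractions of $Z$. Thus $[K:F]=p^N$. The $Z$-algebra $A=Z\otimes_{Z_0}U(\mathfrak g)$ has central simple generic fibre $A_F$, because $\Theta\ne0$.

Let $\mathcal D$ be the quotient of the smash product $R\#U(\mathfrak g)$ by the central elements $1\#z_y+y^p\#1$, $y\in\mathfrak g$. It is free of rank $p^{2N}$ over $Z$, with fibre $S_\xi\#U_{-\xi}(\mathfrak g)$ at $\xi$. By Lemma 1.1(i), a nonzero module over this fibre is faithful over the local Frobenius algebra $S_\xi$, so its dimension is at least $p^N$. Hence all fibres are matrix algebras, and $\mathcal D$ is an Azumaya algebra over $Z$. (This is a form of the Azumaya property of differential operators [4].)

We claim that $A_F\otimes_F\mathcal D_F$ is a matrix algebra over $F$. Let $\mathfrak m$ and $\mathfrak m'$ be the eigenspaces of $\operatorname{ad}h$ in $\mathfrak g_K$ for the eigenvalues $0$ and $1$. As $p=2$, we have $\mathfrak g_K=\mathfrak m\oplus\mathfrak m'$ and $[\mathfrak m',\mathfrak m']\subset\mathfrak m$. Also $\zeta(\mathfrak m)=\zeta([h,\mathfrak m])=0$. So both summands are isotropic, and $\mathfrak m$ is a $p$-subalgebra of dimension $N/2$. The module
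$$M=U_\zeta(\mathfrak g_K)/U_\zeta(\mathfrak g_K)\,\mathfrak m$$
has dimension $p^{N/2}$ over $K$.

The diagonal action $\nabla$ on $U_\zeta(\mathfrak g_K)=K\otimes_{Z_0}U(\mathfrak g)$ is a restricted representation of $\mathfrak g$. It preserves $\mathfrak m$ by (3.1), and so passes to $M$. Let $L_y$ be left multiplication by $y\in\mathfrak g$ on $M$, and put $\tau_y=\nabla_y-L_y$. Since $[\nabla_y,L_v]=L_{[y,v]}$, each $\tau_y$ commutes with each $L_v$. It follows that
$$[\tau_y,\tau_v]=\tau_{[y,v]},\qquad[\tau_y,f]=\nabla_yf\quad(f\in K),\qquad\tau_y^p-\tau_{y^{[p]}}=-(L_y^p-L_{y^{[p]}}).$$
The last operator is multiplication by $-y^p\in K$. Thus $M$ is a module of dimension $p^{3N/2}$ over the central simple $F$-algebra $A_F\otimes_F\mathcal D_F$, whose dimension is $p^{3N}$. This proves the claim.

Let $O$ be the localization of $Z$ at a prime $\mathfrak p$ of height one. An $O$-order containing $A_O\otimes_O\mathcal D_O$ has the form $C\otimes_O\mathcal D_O$, where $C$ is the centralizer in it of the Azumaya subalgebra $\mathcal D_O$. Here $C$ is an order in $A_F$ containing $A_O$, so $C=A_O$. Therefore $A_O\otimes_O\mathcal D_O$ is maximal, and by the claim it is a matrix algebra over $O$. Its tensor factor $A_O$ then has central simple reduction modulo $\mathfrak p$. By (1.1), $\Theta\notin\mathfrak p$. Hence $\Theta$ is invertible in $Z$, and Lemma 1.1(ii) completes the proof. □

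## 5. Balanced Lie algebras

For a Lie algebra $L$, let $L_p$ be the $p$-subalgebra of $\operatorname{Der}L$ generated by $\operatorname{ad}L$. Call $L$ *balanced* if there exist $0\ne t\in L_p$ with $t^p=t$, and $\xi\in L^*$ with $\xi(tL)=0$, such that $\beta_\xi$ is nondegenerate on $tL$. When $\xi(tL)=0$, the decomposition $L=\ker t\oplus tL$ is orthogonal. So the nondegeneracy condition says that $t$ annihilates the radical $L_\xi$ of $\beta_\xi$.

Recall that toral elements lift along surjections of $p$-Lie algebras. Indeed, the semisimple part of any lift generates a torus, and tori are spanned by toral elements.

**Lemma 5.1.** *The algebra $L$ is balanced in each of the following cases:*

(i) *$L$ has a balanced ideal;*

(ii) *the quotient of $L$ by a central ideal is balanced;*

(iii) *$L=L'\otimes B$, with $L'$ balanced and $B$ a truncated polynomial algebra;*

(iv) *$\operatorname{gr}L$ is balanced for some finite $\mathbb Z$-filtration of $L$.*

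*Proof.* (i) Let $\mathfrak n$ be the ideal. Lift its derivation to a toral element $t$ in the $p$-closure of $\operatorname{ad}_L\mathfrak n$. Then $tL\subset\mathfrak n$, so $tL=t^pL=t\mathfrak n$. Any extension of the linear function will do.

(ii) Lift the derivation to a toral $t\in L_p$, and pull back the linear function. Since $t$ annihilates the center, $tL$ maps bijectively onto its counterpart in the quotient.

(iii) Take $t\otimes1$ and $\xi\otimes\int$, where $(a,b)\mapsto\int ab$ is a nondegenerate form on $B$.

(iv) The Rees construction gives a Lie algebra $\mathcal L$, free over $O=k[[\lambda]]$, with special fibre $\operatorname{gr}L$ and generic fibre $L\otimes k((\lambda))$. Let $\mathcal P$ be the $O$-span of the operators $(\operatorname{ad}a)^{p^j}$ with $a\in\mathcal L$ and $j\ge0$. It is $\lambda$-adically complete, is closed under $p$th powers, and maps onto $(\operatorname{gr}L)_p$. Lift the given derivation to $s\in\mathcal P$. The differences $s^{p^{j+1}}-s^{p^j}=(s^p-s)^{p^j}$ tend to zero. So $t=\lim s^{p^j}$ is a lift in $\mathcal P$ with $t^p=t$.

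Lift the linear function so that it vanishes on the direct summand $t\mathcal L$. The resulting form on $t\mathcal L$ is nondegenerate modulo $\lambda$, hence nondegenerate. Thus $L$ becomes balanced over an extension field. The conditions on $(t,\xi)\in L_p\times L^*$ are constructible and defined over $k$, so they can be met over $k$. □

**Proposition 5.2.** *A Frobenius $p$-Lie algebra is not balanced.*

*Proof.* Suppose that $\mathfrak g$ is both. As its center is zero, we may regard $t$ as a toral element of $\mathfrak g$. Write $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_+$, where $\mathfrak g_0$ is the centralizer of $t$ and $\mathfrak g_+=[t,\mathfrak g]$. Let $Y\subset\mathfrak g\times\mathfrak g^*$ be defined by the $N$ equations in $(s,\eta)$
$$\operatorname{pr}_0(s^{[p]}-s)=0,\qquad\eta([s,\mathfrak g_+])=0 .$$
It contains $(t,\xi)$. At this point the differential of the equations with respect to $s$ sends $a_0+a_+$ to $(-a_0,\ \beta_\xi(a_+,\cdot)|_{\mathfrak g_+})$, and is invertible. So the projection $Y\to\mathfrak g^*$ is étale at $(t,\xi)$.

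For $(s,\eta)\in Y$ near $(t,\xi)$, we have $s\ne0$, and $\operatorname{ad}s$ is injective on $\mathfrak g_+$. The element $s^{[p]}-s\in\mathfrak g_+$ commutes with $s$, so it is zero. Then $(\operatorname{ad}s)^{p-1}$ is idempotent, and its rank is locally constant on $Y$. Therefore $[s,\mathfrak g]=[s,\mathfrak g_+]$ near $(t,\xi)$, and $s\in\mathfrak g_\eta$. Thus $\beta_\eta$ is degenerate on a nonempty open set, a contradiction. □

For Cartan type and Melikian algebras we follow the notation of [19, Ch. 4]. On $O(m;\underline n)$, and on differential forms of top degree, $\int$ denotes the coefficient of the top monomial.

**Lemma 5.3.** *Let $p>3$. The algebras $W(m;\underline1)$ with $m\geq1$, and $S(m;\underline1)^{(1)}$ with $m\ge3$, are balanced.*

*Proof.* Given a 1-form $\alpha$ and a volume form $\mu$, put $\xi(v)=\int\alpha(v)\mu$. Define $\operatorname{div}v$ by $\mathcal L_v\mu=(\operatorname{div}v)\mu$, where $\mathcal L_v$ is the Lie derivative. Integration by parts gives
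$$\xi([v,u])=-\int\bigl(\mathcal L_v\alpha+(\operatorname{div}v)\alpha\bigr)(u)\,\mu. \tag{5.1}$$
In each case we choose $\alpha$ and $\mu$ invariant under a toral element $t$, and show that $t$ centralizes the radical of $\beta_\xi$.

*Type W.* Put $s=1+x_1$, $t=s\partial_1$ and $\mu_0=s^{-1}dx_1\wedge\dots\wedge dx_m$. The forms $\alpha$ below satisfy $\alpha(t)=1$ and $\iota_td\alpha=0$. Let $v$ be in the radical, with $[t,v]=iv$ and $i\ne0$. We must prove that $v=0$. Put $f=\alpha(v)$, so that $t(f)=if$. By (5.1), $df+\iota_vd\alpha=-(\operatorname{div}v)\alpha$. Evaluating at $t$, we find
$$\operatorname{div}v=-if,\qquad df+\iota_vd\alpha=if\alpha. \tag{5.2}$$

If $m=2r+2$, name the remaining variables $z,u_1,w_1,\dots,u_r,w_r$. Take $\alpha=ds/s+dz+\sum u_jdw_j$ and $\mu=\mu_0$. Evaluating (5.2) at $\partial_z$ gives $\partial_zf=if$. As $\partial_z$ is nilpotent, $f=0$. Then $v=a(t-\partial_z)$ with $t(a)=ia$, and $0=\operatorname{div}v=ia-\partial_za$. Hence $v=0$.

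If $m=2r+1$, name the remaining variables $u_j,w_j$, and take $\alpha=ds/s+\sum(1+u_j)dw_j$. If $p\nmid r+2$, put $\epsilon=0$ and $\mu=\mu_0$. Otherwise $r>0$, and we put $\epsilon=1$ and $\mu=(1+u_1)\mu_0$. By (5.2),
$$v(u_j)=if(1+u_j)-\partial_{w_j}f,\qquad v(w_j)=\partial_{u_j}f,\qquad v(s)/s=f-\sum(1+u_j)\partial_{u_j}f .$$
The divergence of $v$ with respect to $\mu_0$ is therefore $(r+1)if$. The first equation of (5.2) becomes
$$(r+2+\epsilon)\,if=\epsilon\,(1+u_1)^{-1}\partial_{w_1}f,$$
with right-hand side zero when $\epsilon=0$. The scalar on the left is nonzero and the operator on the right is nilpotent. So $f=0$ and $v=0$.

*Type S.* Take $\mu=dx_1\wedge\dots\wedge dx_m$ and $t=x_1\partial_1-x_2\partial_2$. The algebra is spanned by the fields $D_{ij}(f)=\partial_j(f)\partial_i-\partial_i(f)\partial_j$. By (5.1), an element $v$ lies in the radical exactly when $\mathcal L_v\alpha$ is closed, that is, when $v$ preserves $\omega=d\alpha$. In that case $v$ also preserves the divided powers $\omega^{[r]}$.

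If $m=2r+1$, take $\alpha=x_1x_2\,dx_3+x_4dx_5+\dots+x_{m-1}dx_m$. Then $\omega^{[r]}=\iota_t\mu$. So $\iota_{[v,t]}\mu=0$ and $[v,t]=0$.

If $m=2r$, take $\alpha=x_1dx_2+x_3(1+x_1x_2)dx_4+x_5dx_6+\dots+x_{m-1}dx_m$. Then $\omega^{[r]}=(1+x_1x_2)\mu$ and $\iota_t\omega=d(x_1x_2)$. The first equation shows that $\omega$ is nondegenerate and that $v(x_1x_2)=0$. The second then gives $\iota_{[v,t]}\omega=0$. Again $[v,t]=0$. □

**Theorem 5.4.** *If $p>3$, every simple Lie algebra is balanced.*

*Proof.* By the classification theorem [15], a simple Lie algebra is classical, of filtered Cartan type, or Melikian.

A classical algebra has a Cartan torus with onedimensional root spaces $L_\gamma$ such that $[L_\gamma,L_{-\gamma}]\ne0$. Take any nonzero toral element of this torus. Take $\xi$ zero on the root spaces and nonzero on all $[L_\gamma,L_{-\gamma}]$.

Next suppose that a $p$-Lie algebra has a nondegenerate invariant symmetric form and a noncentral toral element $t$. Then $\xi=(t,\cdot)$ gives $\beta_\xi(a,b)=([t,a],b)$, so the algebra is balanced. This covers the Melikian algebra $M(1,1)$ by [15, Prop. 6.1]. It also covers $H(2r;\underline1)^{(2)}$, with the form $\int fg$. Let $\mathfrak P$ denote $O(2r;\underline1)$ with the Poisson bracket. Its ideal $\mathfrak P'=\{f\mid\int f=0\}$ is a central extension of $H(2r;\underline1)^{(2)}$.

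If $L$ is of filtered Cartan type, then $\operatorname{gr}L$ has an ideal isomorphic to a simple graded algebra of Cartan type [19, §§4.2, 6.1]. By Lemma 5.1(i),(iv), it remains to treat the graded Cartan type and Melikian algebras with arbitrary $\underline n$.

Write $O(m;\underline n)=O(m;\underline1)\otimes B$, where $B$ is the truncated polynomial algebra spanned by the divided powers $x^{(pa)}$. Give $x^{(pa)}$ degree $|a|$, and give $O(m;\underline1)$ degree 0. Then $\partial_i$ is the sum of $\partial_i\otimes1$ and an operator of degree $-1$. Filtering by degree and reading off the brackets, we obtain the following.

- The associated graded algebras of $W(m;\underline n)$ and $M(n_1,n_2)$ are $W(m;\underline1)\otimes B$ and $M(1,1)\otimes B$.
- That of $S(m;\underline n)^{(1)}$ lies in $S(m;\underline1)\otimes B$ and contains all $D_{ij}(f)\otimes b$. So it has the ideal $S(m;\underline1)^{(1)}\otimes B$.
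- That of $H(2r;\underline n)^{(2)}=\{f\mid\int f=0\}/k$ lies in $(\mathfrak P\otimes B)/k$ and has the ideal $(\mathfrak P'\otimes B)/k$.

For $K(2r+1;\underline n)$, put all divided powers $x_{2r+1}^{(a)}$ of the last variable into $B$, with degree $a$. The terms of the contact bracket that involve $\partial_{2r+1}$ then lower the degree, so the associated graded algebra is $\mathfrak P\otimes B$. The simple algebra $K(2r+1;\underline n)^{(1)}$ contains all $f$ with $\int f=0$. Hence its associated graded algebra has the ideal $\mathfrak P'\otimes B$.

In every case Lemmas 5.1 and 5.3 complete the proof. □

## 6. Nondegenerate linear functions

A *section* of a Lie algebra is a quotient of one of its subalgebras.

**Proposition 6.1.** *Let $p>2$, and suppose that every simple section of $\mathfrak g$ is balanced. If $\beta_\xi$ is nondegenerate and $\dim\mathfrak g=2n$, then every nonzero $U_\xi(\mathfrak g)$-module $M$ has dimension at least $p^n$. Consequently $U_\xi(\mathfrak g)$ is simple.*

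*Proof.* We use induction on $n$. The hypothesis on sections is inherited by subquotients. Here $\perp$ refers to $\beta_\xi$, and $h=h_\xi$, so that $\xi=\beta_\xi(h,\cdot)$. If $v$ belongs to an ideal of nilpotency class at most 2, then $(\operatorname{ad}v)^3=0$, whence $v^{[p]}=0$.

Let $V\ne0$ be an abelian ideal. Then $V^\perp$ is a $p$-subalgebra of codimension $\dim V$, and
$$M_1=\{m\in M\mid vm=\xi(v)m\ \text{for all}\ v\in V\}$$
is a nonzero $U_\xi(V^\perp)$-module. Choose a basis $v_i$ of $V$ and elements $x_j\in\mathfrak g$ with $\beta_\xi(v_i,x_j)=\delta_{ij}$. The $\mathfrak g$-module induced from $M_1$ is spanned by the elements $x^a\otimes m$. On it, $v_i-\xi(v_i)$ acts as $\partial/\partial x_i$ up to terms of lower degree. So every nonzero submodule meets $1\otimes M_1$, and the natural map to $M$ is injective. Thus
$$\dim M\ge p^{\dim V}\dim M_1. \tag{6.1}$$

Suppose that $\dim V\ge2$. As $\xi([\mathfrak g,V])\ne0$, the subspace $V_0=V\cap\ker\xi$ has codimension one in $V$. Its normalizer is $V_0^\perp=V^\perp\oplus kh$. The $p$-Lie algebra $V_0^\perp/V_0$ has dimension $2(n-\dim V+1)<2n$, and $\xi$ induces a nondegenerate form on it. Induce $M_1$ to this algebra from the subalgebra $V^\perp/V_0$ of codimension one. The induction hypothesis gives $p\dim M_1\ge p^{n-\dim V+1}$, and (6.1) yields the assertion.

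We may therefore assume that an abelian ideal $\mathfrak a$ of maximal dimension has dimension at most one. Then $\mathfrak c=\mathfrak a^\perp$ is the centralizer of $\mathfrak a$, and is an ideal. If $\mathfrak c=\mathfrak a$, then $n=\dim\mathfrak a$ and (6.1) suffices. Otherwise choose an ideal $\mathfrak n$ of $\mathfrak g$ with $\mathfrak a\subsetneq\mathfrak n\subset\mathfrak c$, such that $\mathfrak n/\mathfrak a$ is a minimal ideal of $\mathfrak g/\mathfrak a$.

By Block's theorem [5], a nonabelian minimal ideal has the form $S\otimes B$, with $S$ simple and $B$ a truncated polynomial algebra. If $\mathfrak n/\mathfrak a$ had this form, then $S$ would be a section of $\mathfrak g$. Lemma 5.1(iii),(ii),(i) would make $\mathfrak g$ balanced, contrary to Proposition 5.2. Hence $[\mathfrak n,\mathfrak n]\subset\mathfrak a$. By the choice of $\mathfrak a$, the ideal $\mathfrak n$ is a Heisenberg algebra with center $\mathfrak a=kc$. We normalize $c$ so that $\xi(c)=1$.

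The form $\beta_\xi$ is nondegenerate on $W=\mathfrak n\cap\ker\xi$. Let $\dim W=2m>0$. The normalizer $\mathfrak h=W^\perp$ of $W$ is a $p$-subalgebra of dimension $2(n-m)$ on which $\beta_\xi$ is nondegenerate. Its $p$-subalgebra $\mathfrak h_0=\mathfrak h\cap\mathfrak c$ has codimension one, since $h\in\mathfrak h\setminus\mathfrak c$. It acts on $W$ through a restricted homomorphism $\rho:\mathfrak h_0\to\mathfrak{sp}(W)$.

Form $M_1$ for the ideal $V=kc$. The elements of $W$ act on $M_1$ with the relations $uv-vu=\beta_\xi(u,v)$ and $v^p=0$. These relations define a matrix algebra $\mathcal A$ of degree $p^m$. So $M_1=k^{p^m}\otimes M_2$, with $\mathcal A$ acting on the first factor.

Symmetrized quadratic expressions give an $Sp(W)$-equivariant Lie homomorphism $\nu:\mathfrak{sp}(W)\to\mathcal A$ with $[\nu(a),v]=av$. The element $\nu(a)^p-\nu(a^p)$ is central in $\mathcal A$, and is $p$-semilinear and $Sp(W)$-invariant in $a$. It vanishes, since $\mathfrak{sp}(W)$ has no nonzero invariant linear functions for $p>2$. The operators $y-\nu\rho(y)$, $y\in\mathfrak h_0$, commute with $\mathcal A$, and therefore make $M_2$ a $U_\xi(\mathfrak h_0)$-module. Inducing to $\mathfrak h$, we get $p\dim M_2\ge p^{n-m}$. By (6.1), $\dim M\ge p\cdot p^m\dim M_2\ge p^n$. □

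**Remark.** The argument with Block's theorem, applied to a minimal ideal, shows that for $p>3$ every nonzero Frobenius $p$-Lie algebra has a nonzero abelian ideal.

**Theorem 6.2.** *Let $\mathfrak g$ be a finite dimensional $p$-Lie algebra over an arbitrary field $k$ of characteristic $p>0$, and let $\xi\in\mathfrak g^*$.*

(i) *If $U_\xi(\mathfrak g)$ is central simple, then $\beta_\xi$ is nondegenerate.*

(ii) *If $p\ne3$ and $\beta_\xi$ is nondegenerate, then $U_\xi(\mathfrak g)$ is central simple.*

(iii) *The conclusion of* (ii) *also holds for $p=3$, provided that all simple sections of $\mathfrak g\otimes\bar k$ are balanced.*

*Proof.* Central simplicity and nondegeneracy are unaffected by field extension, so assume $k=\bar k$. By Theorem 2.3(ii) we may assume that $\mathfrak g$ is Frobenius. For $p=2$, both (i) and (ii) follow from Proposition 4.1 and (1.1). For $p>2$, part (i) follows from Proposition 3.2. Parts (ii) and (iii) follow from Proposition 6.1 and Theorem 5.4. □

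**Corollary 6.3.** *For $p\ne3$, the algebra $U_\xi(\mathfrak g)$ is $\mathfrak g$-Galois, and so gives rise to the triangular Hopf algebra $E_\xi$, precisely when $\beta_\xi$ is nondegenerate. For any $p$, if $U_\xi(\mathfrak g)$ is central simple and the antipode of $E_\xi$ satisfies $S^2=\mathrm{id}$, then $2p$ divides $\dim\mathfrak g$.*

*Proof.* Combine Theorem 6.2 with [17, Prop. 6.1, Prop. 6.2 and Th. 6.3]. □

## 7. Isomorphisms between the Hopf algebras $E_\xi$

The field $k$ is again algebraically closed. Put $\mathcal H=U_0(\mathfrak g)$. We need the following facts from [17, Prop. 1.4, Th. 1.6 and Prop. 2.2], valid when $U_\xi(\mathfrak g)$ is simple.

One has $\operatorname{End}_{E_\xi}U_\xi(\mathfrak g)=\mathcal H$. The functor $\omega_\xi=\operatorname{Hom}_{E_\xi}(?,U_\xi(\mathfrak g))$ is a dimension preserving duality from finite dimensional $E_\xi$-modules to finite dimensional $\mathcal H$-modules. It is monoidal by means of the multiplication in $U_\xi(\mathfrak g)$. The triangular structures on $E_\xi$ and on $\mathcal H$ correspond bijectively, and $\omega_\xi$ respects the corresponding braidings. Let $R_\xi$ be the triangular structure on $E_\xi$ corresponding to $1\otimes1$.

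**Proposition 7.1.** *Suppose that $U_\xi(\mathfrak g)$ and $U_\eta(\mathfrak g)$ are simple. Then $(E_\xi,R_\xi)\cong(E_\eta,R_\eta)$ if and only if there are an automorphism $\varphi$ of the $p$-Lie algebra $\mathfrak g$ and a function $\chi\in[\mathfrak g,\mathfrak g]^\perp$ such that*
$$\xi(x)^p=\eta(\varphi x)^p+\chi(x)^p-\chi(x^{[p]})\qquad\text{for all }x\in\mathfrak g. \tag{7.1}$$

*Proof.* Condition (7.1) says that $x\mapsto\varphi(x)+\chi(x)$ extends to an isomorphism $U_\xi(\mathfrak g)\to U_\eta(\mathfrak g)$. This isomorphism intertwines the adjoint actions up to $\varphi$, which proves sufficiency.

Conversely, identify the two triangular Hopf algebras and call the result $E$. Then $\omega_\eta\omega_\xi^{-1}$, viewed as a functor to vector spaces, is a symmetric fibre functor on the representations of the finite group scheme with group algebra $\mathcal H$. Such functors are classified by torsors [6, Th. 3.2], and all torsors are trivial because $k$ is algebraically closed. So $\omega_\xi\cong\omega_\eta$ as monoidal functors to vector spaces.

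By Yoneda's lemma, this isomorphism comes from an isomorphism of $E$-modules $\theta:U_\xi(\mathfrak g)\to U_\eta(\mathfrak g)$. Compatibility with the monoidal structures, applied to $\mathrm{id}\otimes\mathrm{id}$, says that $\theta$ is multiplicative. Conjugation by $\theta$ is an automorphism of $\mathcal H$. It preserves the elements acting as derivations, which by [17, Lemma 1.5] are the primitive elements. So it restricts to an automorphism $\varphi$ of $\mathfrak g$. Now $\theta(x)-\varphi(x)$ is central, hence is a scalar $\chi(x)$. Applying $\theta$ to the defining relations gives $\chi([\mathfrak g,\mathfrak g])=0$ and (7.1). □

**Example.** Let $\mathfrak t$ be a torus with toral basis $t_1,\dots,t_4$ and dual basis $\varepsilon_1,\dots,\varepsilon_4$. Let $\mathfrak n$ have the basis $c_1,\dots,c_4$ and $a_i,b_i$ ($i\in\mathbb F_p$), with the nonzero brackets
$$[a_i,b_i]=c_1,\qquad[a_i,b_{i+1}]=c_2 .$$
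Put $\mu_i=\varepsilon_3+\varepsilon_4+i(\varepsilon_2-\varepsilon_1)$. Let $\mathfrak t$ act on $c_j$, $b_i$, $a_i$ with the weights $\varepsilon_j$, $\mu_i$, $\varepsilon_1-\mu_i$ respectively. Then $\mathfrak g=\mathfrak t\ltimes\mathfrak n$ is a solvable $p$-Lie algebra of dimension $2p+8$, whose $[p]$-map vanishes on the given basis of $\mathfrak n$.

The center $\mathfrak z$ of $\mathfrak n$ is spanned by the $c_j$. It is orthogonal to $\mathfrak n$ and pairs diagonally with $\mathfrak t$. The circulant matrix $([a_i,b_j])$ has determinant $c_1^p+c_2^p$. Therefore
$$P=\pm\,c_1c_2c_3c_4\,(c_1+c_2)^p. \tag{7.2}$$
Since $\mathfrak g$ has no simple sections, Theorem 6.2 shows that $E_\xi$ is defined exactly when $P(\xi)\ne0$. It is pointed by [17, Prop. 6.5].

**Theorem 7.2.** *For this Lie algebra, an isomorphism of Hopf algebras $E_\xi\cong E_\eta$ implies*
$$\xi(c_1)/\xi(c_2)=\bigl(\eta(c_1)/\eta(c_2)\bigr)^{\pm1}.$$
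*In particular, in every characteristic, the $E_\xi$ form infinitely many isomorphism classes of Hopf algebras of dimension $p^{2p+8}$.*

*Proof.* We first show that the isomorphism matches $R_\xi$ with $R_\eta$. Transport $R_\eta$ to $E_\xi$, and let $R$ be the corresponding triangular structure on $\mathcal H$. We must prove $R=1\otimes1$. The functor $\omega_\eta\omega_\xi^{-1}$ preserves dimensions and takes the braiding $c$ defined by $R$ to the flip. Hence, for every finite dimensional $\mathcal H$-module $V$,
$$\dim\ker(c_{VV}-1)=\tbinom{\dim V+1}{2}. \tag{7.3}$$

The left and right tensorands of $R$ span Hopf subalgebras $U_0(\mathfrak a)$ and $U_0(\mathfrak b)$, which $R$ puts in duality [17, §2]. Since $\mathcal H$ is cocommutative, $R$ is invariant under the adjoint action. So $\mathfrak a$ and $\mathfrak b$ are ideals, and the isomorphism $U_0(\mathfrak a)^*\cong U_0(\mathfrak b)$ is $\mathfrak g$-equivariant. The dual of a cocommutative Hopf algebra is commutative, so both ideals are abelian. They therefore lie in $\mathfrak n$ and have zero $[p]$-map. Passing to primitive elements, we get $\mathfrak a^*\cong\mathfrak b$ as $\mathfrak g$-modules. Primitive elements generate $U_0(\mathfrak a)^*$, so $R$ is determined by the resulting invariant tensor $r\in\mathfrak a\otimes\mathfrak b$.

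Every onedimensional ideal of $\mathfrak g$ lies in $\mathfrak z$ and has weight $\varepsilon_j$ for some $j$. Suppose that $\mathfrak a\not\subset\mathfrak z$. Then $\mathfrak a$ has a onedimensional quotient with the weight of some $a_i$ or $b_i$. So $\mathfrak b$ contains a onedimensional ideal of the opposite weight. This is impossible, as that weight involves both $\varepsilon_3$ and $\varepsilon_4$. Thus $\mathfrak a\subset\mathfrak z$, and likewise $\mathfrak b\subset\mathfrak z$.

For $p>2$ the space $\mathfrak z\otimes\mathfrak z$ has no nonzero invariants, so $R=1\otimes1$. For $p=2$ we get $r=\sum\gamma_jc_j\otimes c_j$ and $R=\prod(1\otimes1+\gamma_jc_j\otimes c_j)$. Suppose that $\gamma_j\ne0$ for some $j$, and let $V$ be the regular $\mathcal H$-module. As a $U_0(\mathfrak z)$-module it is $V_1\otimes V'$, where $c_j$ acts on $V_1=k[c_j]/(c_j^2)$ and the other $c_l$ act on $V'$. The involution $c_{VV}$ factors accordingly. Its factor on $V_1\otimes V_1$ exchanges $1\otimes c_j$ with $c_j\otimes1$, and sends $1\otimes1$ to $1\otimes1+\gamma_jc_j\otimes c_j$. So $V_1\otimes V_1$, and hence $V\otimes V$, is free over the group algebra of $\mathbb Z/2$. The fixed space then has dimension $(\dim V)^2/2$, contradicting (7.3). Again $R=1\otimes1$.

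Now Proposition 7.1 applies. Since $c_j\in[\mathfrak g,\mathfrak g]$ and $c_j^{[p]}=0$, equation (7.1) gives $\xi(c_j)=\eta(\varphi c_j)$. The automorphism $\varphi$ multiplies $P$ by a scalar. By (7.2) and unique factorization, it permutes the lines $kc_j$ and multiplies $c_1+c_2$ by a scalar $\gamma$. Hence $\{\varphi c_1,\varphi c_2\}=\{\gamma c_1,\gamma c_2\}$, which proves the formula. Finally, the ratio $\xi(c_1)/\xi(c_2)$ takes every value in $k\setminus\{0,-1\}$ on the set $P\ne0$. □

An affirmative answer to the following question would remove the exception $p=3$ from Theorem 6.2(ii).

**Question 7.3.** *Is every simple Lie algebra over an algebraically closed field of characteristic 3 balanced?*
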